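\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\X{\mathbf{X}}
\def\Z{\mathbf{Z}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Out{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title[What Departures Reveal]{What Departures Reveal: The Limit of Bayesian Posterior Processes for a Queue in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a GI/GI/1 queue in heavy traffic whose arrival and service rates are unknown and may change randomly over time. Only the departure times are observed. We find the limit of the posterior distribution processes for all interarrival and service laws with finite variance and finite Fisher information. For the M/M/1 queue, the limit is the posterior given the limiting departure process. For every other queue, the departures asymptotically reveal the entire idle time process. The limit is then the posterior given the idle time process, the service process, and the score process of the service times. This limit has jumps in general, so no change of the coefficients in a diffusion filtering model can produce it. We determine exactly when the usual Brownian approximation carries the right information, and we prove that the values of optimal stopping problems converge to the values under the correct limiting information.
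\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Reflected Brownian motion is the standard model of a congested queue. A decision maker (DM) who sees only part of the queue needs more from the model than a description of the paths. He also needs to know what he should be assumed to observe in it.

Cohen (2015) \cite{Cohen} showed that the obvious answer can be wrong already for a renewal process with an unknown rate. The scaled process converges to a Brownian motion with an unknown drift. The posteriors, however, converge to those of a less noisy Brownian motion, whose variance is determined by a Fisher information. That paper closes with two problems. The first is optimal stopping for a G/G/1 queue in heavy traffic whose rates change randomly. The second concerns hidden states that evolve over time: do the posteriors converge, what is the structure of the limit, and when is it the posterior of another diffusion model of the type studied by Zakai (1969) \cite{Zakai}?

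We solve both problems for a GI/GI/1 queue that is observed through its departures. Here the rates, the arrivals, and the backlog are all hidden. The DM is not told when the server is idle, so a long gap between two departures may be due either to an empty queue or to a long service. The observations are therefore not independent given the rates, and their memory is as long as the time horizon.

\subsection{Main Results}
In the heavy traffic limit the centered departure process is $D=S-I$, where $S$ is the Brownian service process and $I$ is the cumulative idle time. The \emph{naive approach} conditions on $D$. Let $M$ be the less noisy Brownian motion that \cite{Cohen} associates with the service times. Our main result, Theorem \ref{thm:main}, states that the posteriors of the rates and of the state always converge, and that the limit is the posterior given
\[
\begin{cases}
D, & \text{if the queue is M/M/1},\\
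(I,S,M), & \text{for every other queue}.
\end{cases}
\]
Thus any deviation from exponential laws, however small, allows the DM to separate the idle time from the service noise with vanishing error. On the other hand, the Fisher information of the interarrival times, which governs the limit in \cite{Cohen}, plays no role.

We then show that the naive approach uses the right information if and only if the queue is M/M/1, or the service law is gamma and the two variances differ (Theorem \ref{thm:naive}). The limiting posterior of two hypotheses on the arrival rate is continuous if and only if the queue is M/M/1. In all other cases it is not the posterior of any Zakai model (Theorem \ref{thm:jump}). Finally, we prove convergence of the values of a family of stopping problems that includes sequential testing and the disorder problem (Theorem \ref{thm:stop}).

Section \ref{sec:prelim} gives a criterion for convergence of posteriors. Section \ref{sec:aux} studies the Brownian queue, and Section \ref{sec:system} defines the discrete systems. Section \ref{sec:limit} contains the main results, Section \ref{sec:stop} treats optimal stopping, and Section \ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

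\subsection{Literature Review}
The appearance of Fisher information in limits of filters goes back to Goggin (1992) \cite{Gog92}, and Banerjee and Gurvich (2025) \cite{BG} obtained rates of convergence. Goggin (1994) \cite{Gog94} gave a general convergence theorem based on a reference measure under which the signal and the observation are independent. In these works, as in \cite{Cohen}, the signal perturbs every observation slightly and the likelihood ratios converge. In a queue, the backlog perturbs about $\sqrt n$ out of $n$ observations, each by an amount of order one and at unknown positions. A change of measure removes the unknown rates, but not this dependence.

The heavy traffic limit is due to Iglehart and Whitt (1970) \cite{IW}. Larson (1990) \cite{Larson} inferred queue lengths from data in which the busy periods are recorded. Asanjarani, Nazarathy, and Taylor (2021) \cite{ANT} survey inference for queues. We know of no earlier heavy traffic limit theorem for the posterior of a GI/GI/1 queue given its departures alone.

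Burke (1956) \cite{Burke} proved that the past departures of a stationary M/M/1 queue are independent of its present state. Daley (1976) \cite{Daley} surveys converses for stationary queues. Brownian versions of Burke's theorem appear in Harrison and Williams (1990) \cite{HW} and O'Connell and Yor (2001) \cite{OY}, and are closely tied to the theorem of Pitman (1975) \cite{Pitman}. The process $D$ is a Brownian motion reflected on another one, as studied by Burdzy and Nualart (2002) \cite{BN}. Filtrations generated by a Brownian motion plus a multiple of its own local time were studied by \'Emery and Perkins (1982) \cite{EP}. Theorem \ref{thm:recover} below is a result of this kind that allows additional noise.

Harris and Keane (1997) \cite{HK} and Levin, Pemantle, and Peres (2001) \cite{LPP} studied when a bias at hidden renewal times can be detected in a sequence of coin tosses. The idle periods of a critical queue lie on the borderline of the Harris--Keane criterion. Our quadratic statistic is modeled on the quadratic form that Giacomin, Lacoin, and Toninelli (2010) \cite{GLT} used for pinning models at this borderline. In a queue the noise itself drives the hidden renewals, and we need to reconstruct them as well as detect them. To show that nothing else is revealed, we use the resampling and monotonicity methods of Corwin and Hammond (2014) \cite{CH}.

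\section{Technical Preliminaries}\label{sec:prelim}
All processes are RCLL on $[0,\infty)$. Path spaces carry the Skorokhod topology, and $\Rightarrow$ denotes convergence in distribution. The natural filtration of processes $Y,Z,\dots$ is denoted by $\F^{Y,Z,\dots}_t$. Sigma-algebras of limiting objects are completed.

Let $\X^n\Rightarrow\X$ in a Polish space, and let $\F^n$ be a sigma-algebra on the probability space of $\X^n$. Call a real random variable $\zeta=\zeta(\X)$ \emph{visible} if $(\X^n,\zeta^n)\Rightarrow(\X,\zeta)$ for some $\F^n$-measurable $\zeta^n$. The approximations of several visible variables converge jointly, because every limit point is determined by $\X$. Hence continuous functions of visible variables are visible. By a diagonal argument, so are their limits in probability. Consequently,
\begin{equation}\label{eq:closure}
\text{every measurable function of visible variables is visible.}
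\end{equation}
For $\G\subseteq\sigma(\X)$, write $\F^n\to\G$ if the following two conditions hold.
\begin{itemize}
\item[(L)] Every $\G$-measurable variable is visible.
\item[(U)] If $\xi^n$ are uniformly bounded and $\F^n$-measurable, and $(\X^n,\xi^n)\Rightarrow(\X,\xi)$ along a subsequence, then $E[\xi\mid\X]$ is $\G$-measurable.
\end{itemize}
These are distributional versions of the lower and upper limits of sigma-algebras of Kud\=o (1974) \cite{Kudo}.

\begin{lem}\label{lem:crit}
Suppose that $\F^n\to\G$.

{\rm (a)} For every bounded continuous $f$,
\[
(\X^n,E[f(\X^n)\mid\F^n])\Rightarrow(\X,E[f(\X)\mid\G]).
\]

{\rm (b)} Let $\Lambda^n$ be the density of the absolutely continuous part of a new probability measure on the $n$-th space. Suppose that $(\X^n,\Lambda^n)\Rightarrow(\X,\Lambda)$, where $\Lambda=\Lambda(\X)>0$ and $E\Lambda=1$. Then $\F^n\to\G$ also under the new measures, with the law of $\X$ reweighted by $\Lambda$.
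\end{lem}
\begin{proof}
(a) Put $\xi^n=E[f(\X^n)\mid\F^n]$ and $\zeta=E[f(\X)\mid\G]$, and let $(\X,\xi)$ be a limit point of $(\X^n,\xi^n)$. Then $E\xi^2=E[\xi f(\X)]$, and by (U) this equals $E[\xi\zeta]$. By (L), $\zeta$ has bounded $\F^n$-measurable approximations $\zeta^n$. Passing to the limit in $E[\xi^n\zeta^n]=E[f(\X^n)\zeta^n]$ gives $E[\xi\zeta]=E\zeta^2$. Hence $E(\xi-\zeta)^2=0$.

(b) By Le Cam's first and third lemmas \cite[Lemma 6.4, Theorem 6.6]{vdV}, if $(\X^n,\xi^n)$ converges under the old measures, then under the new ones it converges to the same law reweighted by $\Lambda(\X)$. This reweighting does not change the conditional law of $\xi$ given $\X$. Both conditions follow, (U) after passing to a further subsequence.
\end{proof}

\section{An Auxiliary Model -- A Brownian Queue with Unknown Drifts}\label{sec:aux}
\subsection{Formulations and Notations}
Fix a horizon $T>0$ and an initial backlog $q>0$. The \emph{signal} $\vartheta=(\theta,\eta)$ is an arbitrary bounded RCLL process in $\mathbb R^2$ with a known prior law. For convenience it is set to zero on $[T,\infty)$. Its components perturb the arrival rate and the service rate. They may be constant parameters, may jump at a disorder time, or may be bounded continuous functions of a diffusion.

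Fix positive constants $\sigma_u,\sigma_v,J_u,J_v$ with $J_u\sigma_u^2\ge1$ and $J_v\sigma_v^2\ge1$. Let $W_1,\dots,W_4$ be independent standard Brownian motions, independent of $\vartheta$, and define
\begin{align*}
N(t)&=\int_0^t\theta(s)\,ds+J_u^{-1/2}W_1(t), & A&=N+(\sigma_u^2-1/J_u)^{1/2}W_2,\\
M(t)&=\int_0^t\eta(s)\,ds+J_v^{-1/2}W_3(t), & S&=M+(\sigma_v^2-1/J_v)^{1/2}W_4.
\end{align*}
The arrival process $A$ and the service process $S$ have variance parameters $\sigma_u^2$ and $\sigma_v^2$. We call $N$ and $M$ their \emph{score processes}. The idle time, the departures, and the backlog are
\begin{equation}\label{eq:BQ}
I(t)=\sup_{s\le t}\,(S(s)-A(s)-q)^+,\qquad D=S-I,\qquad Q=q+A-D.
\end{equation}
Put $\X=(\vartheta,A,N,S,M,I,D,Q)$ and denote its law by $P$. Let $P_0$ be the law under which $\vartheta$ keeps its prior but the two drift integrals are deleted. By Girsanov's theorem, $dP/dP_0$ equals
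\begin{equation}\label{eq:Lambda}
\Lambda=\exp\Big\{J_u\!\int_0^T\!\theta\,dN+J_v\!\int_0^T\!\eta\,dM-\frac12\int_0^T\!(J_u\theta^2+J_v\eta^2)\,ds\Big\}.
\end{equation}

\subsection{The Posterior Distribution Process}
Apply Girsanov's theorem to $(A,S,M)$. Under $P_0$, the process $M-S/(J_v\sigma_v^2)$ is independent of $(A,S)$. Hence the posterior of $\vartheta$ given $\F_t^{I,S,M}$ has a density with respect to the prior that is proportional to
\begin{equation}\label{eq:phi}
\varphi(\vartheta,t)=e^{J_v\left(\int_0^t\eta\,dM-\frac12\int_0^t\eta^2ds\right)}\,
E_0\Big[e^{\sigma_u^{-2}\left(\int_0^t\theta\,dA-\frac12\int_0^t\theta^2ds\right)}\,\Big|\,\F_t^{I,S}\Big].
\end{equation}
Here the path $\theta$ is held fixed in the expectation. The first factor is the likelihood ratio found in \cite{Cohen}. The constant $J_u$ does not appear.

\subsection{Recovering the Idle Time from Noisy Observations}
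The idle time has the same scaling as Brownian noise. Nevertheless, it can be separated from such noise exactly, except at one value of the correlation.

\begin{thm}\label{thm:recover}
Let $(\beta,B)$ be a driftless, possibly degenerate, two-dimensional Brownian motion with ${\rm Var}\,\beta(1)=1$ and ${\rm Cov}(\beta(1),B(1))=r$. For $x\ge0$ and $a\in\mathbb R$ set
\[
\ell(t)=\sup_{s\le t}\,(-x-\beta(s))^+,\qquad Z=B+a\ell .
\]
If $a(a-2r)\ne0$, then $\ell(t)$ is $\F^Z_t$-measurable for every $t$.
\end{thm}
The proof is in Section \ref{app:recover}. The excluded case $a=2r$ contains both Pitman's theorem and the Brownian version of Burke's theorem.

\section{The $n$-th System}\label{sec:system}
\subsection{The Queue}
Let $\{u_k\}$ and $\{v_k\}$ be independent i.i.d.\ sequences, independent of $\vartheta$, distributed as positive random variables $u$ and $v$.

\begin{assumption}\label{asu}
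For $w\in\{u,v\}$, the variable $w$ has mean $1$, a finite variance $\sigma_w^2$, and a density $f_w$ that is locally absolutely continuous on $(0,\infty)$. The score $\psi_w(x)=1+xf_w'(x)/f_w(x)$, set to $0$ where $f_w=0$, satisfies $J_w:=E[\psi_w(w)^2]<\infty$.
\end{assumption}
This assumption is in force from now on. Integration by parts gives $E\psi_w(w)=0$ and $E[(1-w)\psi_w(w)]=1$. As in \cite{Cohen}, the Cauchy--Schwarz inequality then gives $J_w\sigma_w^2\ge1$, with equality exactly for gamma laws. We say that the queue is M/M/1 if both $u$ and $v$ are exponential.

In the $n$-th system, for large $n$, the interarrival and service times are
\[
U_k=\frac{u_k}{1+\theta(k/n)/\sqrt n},\qquad V_k=\frac{v_k}{1+\eta(k/n)/\sqrt n}.
\]
Customers are served in order of arrival. Customer $0$ departs at time $0$ after a sojourn of length $R_0=q\sqrt n$. The idle time $H_k$ before the $k$-th service, the interdeparture time $Y_k$, and the sojourn time $R_k$ satisfy
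\begin{equation}\label{eq:rec}
H_k=(U_k-R_{k-1})^+,\qquad Y_k=H_k+V_k,\qquad R_k=R_{k-1}-U_k+Y_k .
\end{equation}
The DM observes only the departure times $Y_1+\dots+Y_k$. Let $\F^n_t$ be generated by their counting process on $[0,nt]$.

\subsection{The Diffusion Approximation}
Set $Q^n(t)=R_{\lfloor nt\rfloor}/\sqrt n$ and
\begin{multline*}
(A^n,N^n,S^n,M^n,I^n,D^n)(t)\\
=\frac1{\sqrt n}\sum_{k\le nt}\Big(1-U_k,\ \frac{\psi_u(U_k)}{J_u},\ 1-V_k,\ \frac{\psi_v(V_k)}{J_v},\ H_k,\ 1-Y_k\Big).
\end{multline*}
Define $\X^n$ from $\vartheta$ and these processes in the same way as $\X$. Let $P^n$ be the law of $(\vartheta,\{U_k\},\{V_k\})$, and let $P_0^n$ be the law of $(\vartheta,\{u_k\},\{v_k\})$. Let $\Lambda^n$ be the density of the absolutely continuous part of $P^n$ with respect to $P^n_0$.

\begin{prop}\label{prop:HT}
Under $P_0^n$, the pair $(\X^n,\Lambda^n)$ converges in distribution to $(\X,\Lambda)$ under $P_0$. Under $P^n$, the law of $\X^n$ converges to $P$.
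\end{prop}
\begin{proof}
Under $P_0^n$, Donsker's theorem applies to $(A^n,N^n,S^n,M^n)$. The relations \eqref{eq:BQ} hold in the $n$-th system up to an error of at most $\max_{k\le nt}V_k/\sqrt n=o_P(1)$. Hence $\X^n\Rightarrow\X$.

By Assumption \ref{asu}, the two scale families are differentiable in quadratic mean. Local asymptotic normality for independent observations \cite[Ch.~II]{IH} therefore gives, for each fixed signal path,
\begin{align*}
\ln\Lambda^n={}&\frac1{\sqrt n}\sum_k\big[\theta(k/n)\psi_u(U_k)+\eta(k/n)\psi_v(V_k)\big]\\
&-\frac12\int_0^T(J_u\theta^2+J_v\eta^2)\,ds+o_P(1).
\end{align*}
Approximating the path uniformly by step functions shows that the sum converges, jointly with $\X^n$, to the stochastic integrals in \eqref{eq:Lambda}. Integrating over the prior proves the first claim. The second follows from Le Cam's third lemma.
\end{proof}

\section{The Limit of the Posterior Distribution Processes}\label{sec:limit}
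\subsection{The Main Theorem}
Define
\[
\G_t=\begin{cases}\F^D_t, &\text{if the queue is M/M/1},\\ \F^{I,S,M}_t, &\text{otherwise.}\end{cases}
\]
Let $\boldsymbol\pi^n(t)=P^n(\X^n\in\cdot\mid\F^n_t)$ and $\boldsymbol\pi(t)=P(\X\in\cdot\mid\G_t)$. These are posteriors of entire paths, so they include the filters of the rates and of the backlog. Probability measures carry the weak topology.

\begin{thm}[Main Theorem]\label{thm:main}
Under Assumption \ref{asu}, $\F^n_t\to\G_t$ for every $t\in[0,T]$. Consequently, for all $t_1,\dots,t_j\in[0,T]$,
\[
(\X^n,\boldsymbol\pi^n(t_1),\dots,\boldsymbol\pi^n(t_j))\Rightarrow(\X,\boldsymbol\pi(t_1),\dots,\boldsymbol\pi(t_j)).
\]
\end{thm}

The proof is in the Appendix, and its outline is as follows. The DM can sum any function of a few consecutive interdeparture times. After centering and scaling, such a sum converges to $B+aI$, where $B$ is a Brownian motion (Lemma \ref{lem:local}). Unless the queue is M/M/1, the function can be chosen so that $a\neq0$ and $B$ is independent of the queue (Lemma \ref{lem:rigid}). Theorem \ref{thm:recover} then recovers $I$, after which $S$ and $M$ are recovered too.

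For the converse, the departures depend on a block of interarrival times inside a busy period only through its sum. Any limiting observable is therefore unchanged when $A$ is resampled inside a busy period. A monotone coupling shows that such an observable is a function of $(I,S,M)$ (Proposition \ref{prop:upper}). The M/M/1 case uses the change of variables behind Burke's theorem (Proposition \ref{prop:MM}).

\subsection{Comparison with the Naive Approach}
\begin{thm}\label{thm:naive}
Let $0<t\le T$.

{\rm (a)} If $\sigma_u\ne\sigma_v$, then $\F^D_t=\F^{I,S}_t$.

{\rm (b)} If $\sigma_u=\sigma_v$, then the law of $D/\sigma_v$ on $[0,t]$ is absolutely continuous with respect to Wiener measure, and $\{I(t)=0\}\notin\F^D_t$.

{\rm (c)} $\G_t=\F_t^D$ if and only if either the queue is M/M/1, or $\sigma_u\ne\sigma_v$ and $v$ has a gamma law.
\end{thm}
\begin{proof}
Since $P$ and $P_0$ are equivalent, we work under $P_0$.

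(a) Let $\sigma^2=\sigma_u^2+\sigma_v^2$. Apply Theorem \ref{thm:recover} with $\beta=(A-S)/\sigma$, $B=-S/\sigma$, $x=q/\sigma$, and $a=1$. Then $Z=-D/\sigma$ and $a-2r=(\sigma_u^2-\sigma_v^2)/\sigma^2\ne0$.

(b) After scaling we may take $\sigma_u=\sigma_v=1$, and absolute continuity is then part of Proposition \ref{prop:MM}. Suppose that $\{I(t)=0\}=\{D\in C\}$ a.s.\ for a set $C$ of paths on $[0,t]$. On this event $D=S$, and $P_0(I(t)=0\mid S)>0$ a.s. Hence $C$ has full Wiener measure. Absolute continuity gives $P_0(I(t)=0)=1$, which is false.

(c) If $\sigma_u=\sigma_v$, use (b). Otherwise, by (a), equality holds exactly when $M$ is a function of $(I,S)$. The Brownian motion $M-S/(J_v\sigma_v^2)$ is independent of $(A,S)$, and it vanishes exactly when $J_v\sigma_v^2=1$.
\end{proof}

\subsection{The Structure of the Limit}
In a Zakai model the observation is $\int_0^t g(X(s))\,ds+\sigma W(t)$, with $\int_0^T g(X(s))^2ds<\infty$ a.s. Its law is absolutely continuous with respect to that of $\sigma W$ \cite[Ch.~7]{LS}. Martingale representation is preserved under absolutely continuous changes of measure \cite[Theorem III.5.24]{JS}. So in every such model the posterior probability of a fixed hypothesis is continuous in time.

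\begin{thm}\label{thm:jump}
Let $\eta\equiv0$, and let $\theta$ be constant on $[0,T)$, taking each of the two values $0$ and $l\neq0$ with positive probability. Let $\pi$ be the right-continuous regularization of $P(\theta(0)=l\mid\G_t)$, and let
\[
\tau_0=\inf\{t: q+A(t)-S(t)\le0\}.
\]
If the queue is M/M/1, then $\pi$ is continuous. Otherwise $\pi$ jumps at $\tau_0$, a.s.\ on $\{\tau_0<T\}$. In that case it is not the posterior process of a hypothesis in any Zakai model.
\end{thm}
\begin{proof}
In the M/M/1 case, combine Theorem \ref{thm:naive}(b) with the preceding paragraph. Otherwise, by \eqref{eq:phi} and $A=Q+D-q$, the odds $\pi(t)/(1-\pi(t))$ are a constant multiple of
\[
e^{l(D(t)-q-lt/2)/\sigma_u^2}\,\Upsilon(t),\qquad \Upsilon(t)=E_0\big[e^{lQ(t)/\sigma_u^2}\mid\G_t\big].
\]
The first factor is positive and continuous. The time $\tau_0$ is a.s.\ equal to $\inf\{t:I(t)>0\}$, which is a stopping time of $(\G_{t+})$. Optional sampling and $Q(\tau_0)=0$ give $\Upsilon(\tau_0)=1$ on $\{\tau_0<T\}$.

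Now freeze $S$ and let $Q'=q+A'-S$, where $A'$ is an independent copy of $A$ under $P_0$. On $\{t<\tau_0\}$, $\Upsilon(t)$ is the mean of $e^{lQ'(t)/\sigma_u^2}$ given that $Q'>0$ on $[0,t]$. Therefore
\[
|\Upsilon(t)-1|\ge\big|e^{lq/(2\sigma_u^2)}-1\big|\;P_0\big(\min\nolimits_{[0,T]}Q'\ge q/2\;\big|\; S\big)>0 .
\]
The bound does not depend on $t$, so $\Upsilon(\tau_0-)\ne1$.
\end{proof}

\section{Optimal Stopping Problems}\label{sec:stop}
\subsection{The Cost Function}
A \emph{rule} in the $n$-th system consists of an $(\F^n_t)$-stopping time $\tau\le T$ and an $\F^n_\tau$-measurable action $\alpha$ from a finite set. Its loss is $E^n[c(\tau,\alpha,\X^n)]$. Let ${\rm Val}^n$ be the infimum of the loss over all rules. Define ${\rm Val}$ in the same way from $\X$ and $(\G_t)$.

\begin{assumption}\label{asu:cost}
$c(t,\alpha,\mathbf x)=c_1(t,\alpha,\mathbf x)+c_2(t,\alpha,\vartheta)$, where $c_1$ and $c_2$ are bounded and measurable. For $P$-a.e.\ $\mathbf x$, the function $c_1(\cdot,\alpha,\cdot)$ is jointly continuous at $(t,\mathbf x)$ for all $t$ and $\alpha$. The function $c_2$ is nonincreasing in $t$.
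\end{assumption}
The term $c_1$ covers bounded sampling, delay, and holding costs. The term $c_2$ covers the error costs of sequential testing and the false alarm cost of the disorder problem.

\subsection{Asymptotic Optimality}
\begin{thm}\label{thm:stop}
Under Assumptions \ref{asu} and \ref{asu:cost}, $\lim_n{\rm Val}^n={\rm Val}$.
\end{thm}
\begin{proof}
Round $\tau$ up to a finite grid $\{t_i\}$ that contains $T$. This does not increase $c_2$. By Proposition \ref{prop:HT}, it changes the mean of $c_1$ by an amount that vanishes, uniformly over rules, as $n\to\infty$ and then the mesh tends to zero. The same holds in the limit problem. So it suffices to treat a fixed grid.

The finitely many variables $c(t_i,\alpha,\X^n)$ converge jointly with $\X^n$. For $c_2$ this follows from Lusin's theorem, since the law of $\vartheta$ does not depend on $n$. Order the pairs $(i,\alpha)$ lexicographically.

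Take a rule in the limit problem. The event that it selects $(i,\alpha)$ belongs to $\G_{t_i}$. By (L), its indicator is the limit, jointly with $\X^n$, of indicators of events in $\F^n_{t_i}$. In the $n$-th system select the first pair whose event occurs, or the last pair if none does. The losses converge, so $\limsup_n{\rm Val}^n\le{\rm Val}$.

Conversely, take any rules in the discrete systems, and let $\xi^n_{i,\alpha}$ indicate that $(i,\alpha)$ is selected. Pass to a joint limit point. By (U), $p_{i,\alpha}=E[\xi_{i,\alpha}\mid\X]$ is $\G_{t_i}$-measurable. These variables are nonnegative and sum to one, and the losses converge to $E\sum p_{i,\alpha}c(t_i,\alpha,\X)$. For $y\in(0,1)$, selecting the first pair at which the partial sum of the $p_{i,\alpha}$ exceeds $y$ is a rule in the limit problem. The limiting loss is the average over $y$ of the losses of these rules, so it is at least ${\rm Val}$.
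\end{proof}
The first half of the proof converts nearly optimal rules of the limit problem into asymptotically nearly optimal rules for the queue.

\begin{rem}
Let $u$ and $v$ have the same gamma law. Up to scale, all shape parameters give the same Brownian queue, and the correction of \cite{Cohen} vanishes for all of them. Suppose that the DM wants to stop when the queue first empties, at the cost $|\tau-\tau_0\wedge T|$. For every shape parameter other than $1$, however close to $1$, the optimal loss tends to $0$. For shape parameter $1$ it tends to a positive number, and the naive approach has a positive value for every shape parameter. Indeed, a zero value would make $\tau_0\wedge T$ measurable with respect to $\F^D_T$, contrary to Theorem \ref{thm:naive}(b).
\end{rem}

\section{Conclusion}\label{sec:conclusion}
\subsection{Summary}
For a renewal process, the Brownian posterior is corrected by changing a variance. For a queue seen through its departures, the observed process itself must be changed. The DM in the Brownian model should observe $(I,S,M)$, except in the M/M/1 case, where he should observe only $D$.

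\subsection{Future Directions}
Our theorem concerns finitely many times and gives no rate of convergence. The statistic that recovers $I$ gains only logarithmically over the noise, and it would be useful to know the best possible rate, especially for nearly exponential laws. Another question is what the output of a network reveals about its upstream stations.

\section{APPENDIX -- Proofs}
\subsection{Proof of Theorem \ref{thm:recover}}\label{app:recover}
In this subsection $P_x$ is the law under which the reflected Brownian motion $\rho=x+\beta+\ell$ starts at $x$. Recall that
\begin{equation}\label{eq:lt}
E_x[d\ell(s)]=(2\pi s)^{-1/2}e^{-x^2/(2s)}\,ds .
\end{equation}
Fix $t>0$. For $0<\eps<1/2$ put $\lambda=\ln(1/\eps)$, $\kappa(s)=(s+\eps)^{-1/2}$, and
\[
K(s)=\int_0^s\kappa(s-y)\,dZ(y),\qquad \Gamma_\eps=\frac1\lambda\int_0^tK(s)\,dZ(s).
\]
The first integral is defined pathwise by integration by parts, and the second is an It\^o integral. So $\Gamma_\eps$ is $\F_t^Z$-measurable. Let $b=(a-2r)/\sqrt{2\pi}$. We show that
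\begin{equation}\label{eq:Gamma}
\Gamma_\eps\to ab\,\ell(t)\ \text{ in }L^1\text{ as }\eps\to0,\quad\text{if $\rho(0)$ has a bounded density.}
\end{equation}
This proves the theorem. Indeed, $\rho(\delta)$ has a bounded density for every $\delta>0$. Applying \eqref{eq:Gamma} on $[\delta,t]$ shows that $\ell(t)-\ell(\delta)$ is $\F^Z_t$-measurable, and we let $\delta\to0$.

\textbf{Part I: The martingale term.} By \eqref{eq:lt} and the Markov property,
\[
E_x\Big(\int_0^s\kappa(s-y)\,d\ell(y)\Big)^2\le\frac1\pi\int_0^s\frac{dy}{\sqrt{y(s-y)}}\int_y^s\frac{dz}{\sqrt{(z-y)(s-z)}}=\pi .
\]
Also $\int_0^t\kappa^2\,ds=O(\lambda)$. Thus $E_xK(s)^2=O(\lambda)$ uniformly in $x$ and $s\le t$, and $\lambda^{-1}\int_0^tK\,dB\to0$ in $L^2$. It remains to show that $\lambda^{-1}\int_0^tK\,d\ell\to b\,\ell(t)$.

\textbf{Part II: The process started at zero.} Fix $s>0$. By \eqref{eq:lt}, $E_0\int_0^s\kappa\,d\ell=\lambda/\sqrt{2\pi}+O(1)$. Moreover,
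\begin{align*}
E_0\Big(\int_0^s\kappa\,d\ell\Big)^2&=\frac1\pi\int_0^s\frac{\kappa(y)}{\sqrt y}\int_y^s\frac{\kappa(z)}{\sqrt{z-y}}\,dz\,dy\\
&\le\frac1\pi\int_0^s\frac{\ln\big(4(s+\eps)/(y+\eps)\big)}{\sqrt{y(y+\eps)}}\,dy=\frac{\lambda^2}{2\pi}+O(\lambda).
\end{align*}
So $\lambda^{-1}\int_0^s\kappa\,d\ell\to1/\sqrt{2\pi}$ in $L^2$ under this law. Write $B=r\beta+B'$ with $B'$ independent of $\beta$, and set $Z^*=B'-r\beta+(a-2r)\ell$. Brownian integrals of $\kappa$ have variance $O(\lambda)$. Hence
\[
e_\eps(s):=E_0\Big|\frac1\lambda\int_0^s\kappa\,dZ^*-b\Big|\to0,
\]
and $e_\eps(s)$ is bounded uniformly in $\eps$ and $s\le t$.

\textbf{Part III: Time reversal.} Work under the measure $\int_0^\infty P_x\,dx$. Put $\hat\rho(s)=\rho(t-s)$ and $\hat\ell(s)=\ell(t)-\ell(t-s)$, and define $\hat B'$ and $\hat Z$ in the same way as $\hat\ell$. The process $\rho$ is reversible with respect to Lebesgue measure, and $\ell$ is half its occupation density at zero. So $(\hat\rho,\hat\ell,\hat B')$ has the same law as $(\rho,\ell,B')$.

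With $\hat\beta=\hat\rho-\hat\rho(0)-\hat\ell$ we have $\beta(t)-\beta(t-s)=-\hat\beta(s)-2\hat\ell(s)$. Therefore
\[
\hat Z=\hat B'-r\hat\beta+(a-2r)\hat\ell,\qquad K(t-s)=\int_s^t\kappa(y-s)\,d\hat Z(y).
\]
The measure $d\hat\ell$ is carried by $\{\hat\rho=0\}$, and by \eqref{eq:lt} its mean is $ds/2$. The strong Markov property of the reversed process gives
\[
\int_0^\infty E_x\Big[\int_0^t\big|\lambda^{-1}K(s)-b\big|\,d\ell(s)\Big]dx=\frac12\int_0^te_\eps(t-s)\,ds\to0 .
\]
This proves \eqref{eq:Gamma}. \qed

\subsection{Proof of Theorem \ref{thm:main}: Reductions}
The convergence of the posteriors follows from $\F^n_t\to\G_t$ by Lemma \ref{lem:crit}(a), applied to a countable convergence-determining family of functions. The convergence is joint because all the limits are functions of $\X$.

By Lemma \ref{lem:crit}(b) and Proposition \ref{prop:HT}, it suffices to prove $\F^n_t\to\G_t$ under $P^n_0$. We use this measure from now on. Thus $\{U_k\}$ and $\{V_k\}$ are i.i.d.\ and independent of the signal.

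The case $t=0$ is trivial, so fix $t>0$. With probability tending to one, the number of departures in $(0,nt]$ lies between $nt-n^{2/3}$ and $nt+n^{2/3}$. So it suffices to prove (L) and (U) for $\sigma(Y_1,\dots,Y_m)$ whenever $m/n\to t$. Replacing the scaling parameter $n$ by $m/t$ changes $\X^n$ by $o_P(1)$, and below we use only that $R_0/\sqrt n\to q$. We may therefore take $m=nt$.

The process $D$ on $[0,t]$ is visible, which is (L) for M/M/1. Section \ref{app:lower} proves (L) for all other queues. Sections \ref{app:upper} and \ref{app:MM} prove (U) in the two cases.

\subsection{The Idle Time Is Visible}\label{app:lower}
Let $G$ be the law of $v$, and let $k_1<k_2<\cdots$ be the indices with $H_k>0$. The \emph{cycles} $(V_k,U_{k+1})_{k_j\le k<k_{j+1}}$, $j\ge1$, are i.i.d., with a law that does not depend on $n$. During a cycle the waiting times $R_k-V_k$ follow a random walk with steps distributed as $v-u$, started at $0$ and killed on becoming negative.

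We use two classical facts \cite[Sections XII.2 and XVIII.5]{Feller}. First, the idle time that ends a cycle has a law $\nu_-$ with a finite mean $\bar h>0$. Second, the mean occupation measure of the waiting times in a cycle is $\nu=\sum_{j\ge0}\nu_+^{*j}$, where the probability measure $\nu_+$ is the ascending ladder height law. In particular $\sup_x\nu[x,x+1]<\infty$.

Write $\nu=\delta_0+\nu'$. The mean occupation measure of $R_k$ in a cycle is $\varpi=\nu*G$. Let $\PP_\mu$ and $\EE_\mu$ refer to the recursion \eqref{eq:rec} with $R_0$ distributed according to a measure $\mu$, which may be infinite or signed. In one cycle, the values $R_k-U_{k+1}$ run through the positive waiting times and then minus the final idle time. Hence
\begin{equation}\label{eq:WH}
\text{under }\PP_\varpi,\quad R_0-U_1\ \text{ has the law }\ \nu'+\check\nu_-,
\end{equation}
where $\check\nu_-$ is the reflection of $\nu_-$. It follows that $\varpi$ is invariant and that $\PP_\varpi(H_k>0)=1$ for all $k$.

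Let $p\ge0$, and let $\Phi:\mathbb R_+^p\to\mathbb R$ and $\chi:\mathbb R_+\to\mathbb R$ be bounded and measurable, with $E\chi(v)=0$. For $p=0$ take $\Phi=1$. Put $\bar\chi(z)=E\chi(z+v)$ and
\[
Z^n(s)=\frac1{\sqrt n}\sum_{p<k\le ns}\Phi(Y_{k-p},\dots,Y_{k-1})\,\chi(Y_k).
\]
Let $B^n$ be the same sum with every $Y_i$ replaced by $V_i$.

\begin{lem}\label{lem:local}
$\sup_{s\le t}|Z^n(s)-B^n(s)-aI^n(s)|\to0$ in probability, where
\[
a=\bar h^{-1}\,\EE_\varpi[\Phi(Y_1,\dots,Y_p)\,\bar\chi(H_{p+1})].
\]
\end{lem}
\begin{proof}
Let $j_n(s)=\#\{j:k_j\le ns\}$. The first idle time contributes at most $\max_{k\le nt}U_k/\sqrt n=o_P(1)$ to $I^n(t)$. Since $I^n(t)$ is tight, the strong law for the remaining idle times gives $j_n(t)=O_P(\sqrt n)$ and
\begin{equation}\label{eq:count}
\sup_{s\le t}\big|I^n(s)-\bar h\,j_n(s)/\sqrt n\big|\to0\quad\text{in probability.}
\end{equation}

Define $C^n$ like $Z^n$, with $\bar\chi(H_k)$ in place of $\chi(Y_k)$. Then $Z^n-B^n-C^n$ is a martingale for the filtration $\sigma(U_1,V_1,\dots,V_k,U_{k+1})$. Its $k$-th increment is $O(n^{-1/2})$, and it vanishes unless one of $H_{k-p},\dots,H_k$ is positive. Its second moment at time $t$ is therefore $O(E[j_n(t)]/n)$, which tends to zero by bounded convergence. By Doob's inequality this martingale is negligible.

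Since $\bar\chi(0)=0$, only indices with $H_k>0$ contribute to $\sqrt n\,C^n$. Group the terms according to the cycle that contains $k-p-1$. Each group has at most $p+1$ nonzero terms, and so has the initial segment. The $j$-th group is a fixed function of the cycles $j,\dots,j+p$. By the Markov property and the definition of $\varpi$, its mean is $a\bar h$. The ergodic theorem gives $\sup_{s\le t}|C^n(s)-a\bar h\,j_n(s)/\sqrt n|\to0$ in probability. Now use \eqref{eq:count}.
\end{proof}

\begin{lem}\label{lem:rigid}
If the queue is not M/M/1, then there exist $p\ge1$, $\gamma>0$, and a bounded measurable $\Phi$ with $\int\Phi\,dG^{\otimes p}=0$, such that
\[
\EE_\varpi\big[\Phi(Y_1,\dots,Y_p)\,(e^{-\gamma H_{p+1}}-1)\big]\ne0 .
\]
\end{lem}
\begin{proof}
Suppose that all these quantities vanish. For every centered $\Phi$, the finite signed measure $\EE_\varpi[\Phi(Y_1,\dots,Y_p);H_{p+1}\in dz]$ on $(0,\infty)$ then has a constant Laplace transform. The transform tends to $0$ at infinity, so the measure is zero.

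Fix a bounded $\phi$ with $E\phi(v)=0$, and let $\mu(dx)=\EE_\varpi[\phi(Y_1);R_1\in dx]$. Note that $|\mu|\le\|\phi\|_\infty\varpi$. Take $\Phi$ to be $\phi(y_1)$ times an arbitrary bounded function of the other coordinates. The Markov property shows that, for every $k\ge1$,
\begin{equation}\label{eq:zero}
\PP_\mu\big((Y_1,\dots,Y_{k-1},H_k)\in\cdot\,,\ H_k>0\big)=0 .
\end{equation}
Parts I and II deduce that $\mu=0$.

\textbf{Part I: Removing the reflection.} Let $\Xi_k=R_0+\sum_{i<k}V_i-\sum_{i\le k}U_i$, so that $k_1=\min\{k:\Xi_k<0\}$. On $\{k_1=j\}$,
\[
(Y_1,\dots,Y_{j-1},H_j)=(V_1,\dots,V_{j-1},-\Xi_j).
\]
Let $\mathsf L_j$ be the finite signed law of this vector under $\PP_\mu$, restricted to $\{k_1=j\}$. On this event and for $k\ge j$, both $(Y_1,\dots,Y_{k-1},H_k)$ and $(V_1,\dots,V_{k-1},\Xi_k)$ are functions of this vector and of the independent variables $V_j,U_{j+1},V_{j+1},\dots$.

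Splitting \eqref{eq:zero} according to the value of $k_1$ therefore gives $\mathsf L_k=0$ for all $k$, by induction. Splitting $\{\Xi_k<0\}$ in the same way then gives
\[
\PP_\mu\big((V_1,\dots,V_{k-1},\Xi_k)\in\cdot\,,\ \Xi_k<0\big)=0 .
\]
Let $d<1$ be the minimum of the support of $G$. Let $\mathsf F$ be the law of $d-u$, and let $\mu_0=\mu*\delta_{-d}$. Condition every $V_i$ to lie in $[d,d+\eps]$, integrate a continuous function of $\Xi_k$ with compact support in $(-\infty,0)$, and let $\eps\to0$. We obtain
\begin{equation}\label{eq:half}
\mu_0*\mathsf F^{*k}\ \text{ is carried by }[0,\infty)\ \text{ for every }k\ge0 .
\end{equation}
The case $k=0$ holds because $R_1\ge d$. All the convolutions converge absolutely on bounded sets, since $\sup_x|\mu|[x,x+1]<\infty$.

\textbf{Part II: The measure $\mu$ vanishes.} By \eqref{eq:WH}, $\mu$ is the sum of $\nu'*(\phi G)$ and a finite signed measure. Since $\nu'*(\delta_0-\nu_+)=\nu_+$, the measure $\tilde\mu=\mu_0*(\delta_0-\nu_+)$ is finite. It also satisfies \eqref{eq:half}.

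Let $L_k$ be the Laplace transform of $\tilde\mu*\mathsf F^{*k}$ on $\{{\rm Re}\,z\ge0\}$. Then $|L_k|\le\|\tilde\mu\|$ and $L_kL_0^{k-1}=L_1^k$. Suppose that $\tilde\mu\ne0$, and put $\Theta=L_1/L_0$. The bound $|L_0|\,|\Theta|^k\le\|\tilde\mu\|$ for all $k$ forces $|\Theta|\le1$ wherever $L_0\neq0$. Hence $\Theta$ extends to a bounded analytic function on the open half-plane.

The function $L_0$ is nonzero a.e.\ on the imaginary axis. So the boundary values of $\Theta$ are a.e.\ those of the Fourier transform of $\mathsf F$. The function $\Theta(z)/(1+z)$ belongs to the Hardy space $H^2$. By the Paley--Wiener theorem, the convolution of $\mathsf F$ with the standard exponential law is carried by $[0,\infty)$. This is false, since $P(u>d)>0$. Thus $\tilde\mu=0$, and $\mu_0=\tilde\mu*\nu=0$.

\textbf{Part III: The laws are exponential.} Since $\phi$ was arbitrary, $(Y_1,R_1)$ has the law $G\otimes\varpi$ under $\PP_\varpi$. We now argue as in the characterization of exponential laws by Crawford (1966) \cite{Crawford}. We have $Y_1=V_1+\Xi_1^-$ and $R_1=V_1+\Xi_1^+$, where $\Xi_1$ is independent of $V_1$ and has the law \eqref{eq:WH}. Use the same letters for measures and their densities. Comparing densities on the two sides of the diagonal gives, for a.e.\ $x,z>0$,
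\[
f_v(x)\,\nu'(z)=f_v(x)\,\varpi(x+z),\qquad f_v(x)\,\nu_-(z)=f_v(x+z)\,\varpi(x).
\]
By the first identity, $\varpi(x+\cdot)=\nu'$ a.e.\ for all $x$ in a set of positive Lebesgue measure with infimum $d$. So $\nu'$ has arbitrarily small periods, and it equals a constant $c>0$ a.e. Hence $\varpi=c$ a.e.\ on $(d,\infty)$.

Integrating the second identity over $x>d$ gives $\nu_-(z)=c\,P(v>d+z)$. Integrating it over $x>d+y$ then gives
\[
P(v>d+y)\,P(v>d+z)=P(v>d+y+z).
\]
Thus $v-d$ is exponential. By \eqref{eq:WH} we also have $\nu_-(z)=\int\varpi(x)f_u(x+z)\,dx=c\,P(u>d+z)$, so $u$ has the same law as $v$. Finally, $f_v$ is continuous on $(0,\infty)$, so $d=0$. The queue is M/M/1.
\end{proof}

\begin{proof}[Proof of {\rm (L)} when the queue is not M/M/1]
Take $\Phi$ and $\gamma$ from Lemma \ref{lem:rigid}, and let $\chi(y)=e^{-\gamma y}/E[e^{-\gamma v}]-1$. Then $\bar\chi(z)=e^{-\gamma z}-1$, so $a\ne0$ in Lemma \ref{lem:local}.

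By the martingale functional central limit theorem, $(\X^n,B^n)\Rightarrow(\X,B)$, where $(A,N,S,M,B)$ is a Brownian motion. Both $\Phi$ and $\chi$ are centered. So every term of $B^n$ is uncorrelated with every square integrable function of a single $U_i$ or $V_i$. Hence $B$ is independent of $\X$.

By Lemma \ref{lem:local}, the process $Z=B+aI$ on $[0,t]$ is visible with respect to the enlarged sequence $(\X^n,B^n)$. Theorem \ref{thm:recover} with $r=0$, together with \eqref{eq:closure}, shows that $I(s)$ is visible for $s\le t$. That is, there are functions $\hat I^n(s)$ of the observations with $\hat I^n(s)-I^n(s)\to0$ in probability. Hence $S=D+I$ is visible as well.

Finally, apply Lemma \ref{lem:local} with $p=0$. For every bounded centered $\chi$, the sum $n^{-1/2}\sum_{k\le ns}\chi(V_k)$ differs by $o_P(1)$ from the observable $Z^n(s)-a\hat I^n(s)$. Its $L^2$ distance from $M^n(s)$ is at most $\sqrt s\,\|\chi-\psi_v/J_v\|_{L^2(G)}$, which can be made arbitrarily small. A diagonal argument shows that $M(s)$ is visible. Condition (L) follows from \eqref{eq:closure}.
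\end{proof}

\subsection{Nothing Else Is Visible}\label{app:upper}
\begin{prop}\label{prop:upper}
For every queue, {\rm (U)} holds with $\G=\F_t^{I,S,M}$.
\end{prop}
\begin{proof}
Let $\xi^n=g_n(Y_1,\dots,Y_m)$ and $(\X^n,\xi^n)\Rightarrow(\X,\xi)$, and put $\zeta=E[\xi\mid\X]$. We may assume that $1\le g_n\le2$. Let $N'=N-A/(J_u\sigma_u^2)$. This is a Brownian motion, possibly zero, that is independent of $(A,S,M)$. The first $m$ customers are independent of the signal and of the later interarrival and service times. So $\zeta$ is a function of $(A,N',S,M)$ on $[0,t]$. We restrict all paths to this interval.

\textbf{Part I: Intervals without idleness.} For $\Delta=[s_1,s_2]\subset(0,t]$, let $E_\Delta=\{Q>0\text{ on }\Delta\}$. Let $\Out_\Delta$ be generated by $S$, $M$, and the increments of $(A,N')$ within $[0,s_1]$ and within $[s_2,t]$. If $s_2<t$, add the variable $A(s_2)-A(s_1)$ to it. We claim that
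\begin{equation}\label{eq:out}
\text{on }E_\Delta,\text{ both $I$ and $\zeta$ coincide with $\Out_\Delta$-measurable variables.}
\end{equation}
For $I$ this holds because, on $E_\Delta$, the times in $(s_1,s_2]$ can be omitted from the supremum in \eqref{eq:BQ}.

For $\zeta$, run \eqref{eq:rec} with $H_k$ set to $0$ in the block $ns_1<k\le ns_2$. Let $\xi^n_\Delta$ be $g_n$ evaluated at the resulting outputs. This variable depends on the $U_k$ of the block only through their sum, and it does not depend on them at all if $s_2=t$. It equals $\xi^n$ unless $H_k>0$ for some $k$ in the block, in which case $R_k=V_k\le\max_{i\le m}V_i=o_P(\sqrt n)$. So every joint limit point satisfies $\xi=\xi_\Delta$ on $E_\Delta$. It suffices to show that $E[\xi_\Delta\mid\X]$ is $\Out_\Delta$-measurable. For $s_2=t$ this is immediate.

Let $s_2<t$. Let $\Z$ consist of the bridge of $A$ over $\Delta$ and the increments of $N'$ over $\Delta$. Let $\Z^n$ be its discrete counterpart, and let $\Sigma^n=A^n(s_2)-A^n(s_1)$. We show that, for bounded Lipschitz $f$ and arbitrary measurable $\chi_n$ with $|\chi_n|\le1$,
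\begin{equation}\label{eq:indep}
E\big[(f(\Z^n)-Ef(\Z))\,\chi_n(\Sigma^n)\big]\to0 .
\end{equation}
Define $\Z^n_\delta$, $\Z_\delta$, and $\Sigma^n_\delta$ in the same way from $[s_1,s_2-\delta]$, with the paths frozen after $s_2-\delta$. Replacing $\Z^n,\Z$ by $\Z^n_\delta,\Z_\delta$ in \eqref{eq:indep} causes an error that vanishes as $n\to\infty$ and then $\delta\to0$.

By the theorem of Prokhorov (1952) \cite{Prok}, the central limit theorem holds in total variation for i.i.d.\ summands with a density and a finite variance. Integrating out $\Sigma^n-\Sigma^n_\delta$ therefore replaces $\chi_n(\Sigma^n)$ by $\tilde\chi_n(\Sigma^n_\delta)+o(1)$. Here $\tilde\chi_n$ is the convolution of $\chi_n$ with a fixed Gaussian density. These functions are uniformly bounded and uniformly Lipschitz, and the limits of $\Z^n_\delta$ and $\Sigma^n_\delta$ are independent. So \eqref{eq:indep} follows from the Arzel\`a--Ascoli theorem.

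By \eqref{eq:indep}, $E[f(\Z^n)\mid\Sigma^n]\to Ef(\Z)$ in $L^1$. The $U_k$ of the block are independent of all the other primitives. Hence $\Z$ is independent of $(\xi_\Delta,\Out_\Delta)$. Since $\Z$ and $\Out_\Delta$ together determine $(A,N',S,M)$, this proves \eqref{eq:out}.

\textbf{Part II: Removing the arrival score.} Fix $(A,S,M)$ and expand $\zeta$ in the Wiener chaos of $N'$. Let $\Delta$ be an interval with rational endpoints on which $Q>0$. By \eqref{eq:out}, every kernel of the expansion vanishes a.e.\ where one of its arguments lies in $\Delta$. These intervals cover almost all of $[0,t]$. So all kernels of positive order vanish, and $\zeta$ is a function of $(A,S,M)$.

\textbf{Part III: Resampling the busy periods.} Let $\G'=\F_t^{I,S,M}\vee\sigma(A(t))$ and $w=S-I-q$, so that $Q=A-w$. The zero set $\mathcal Z$ of $Q$ is a.s.\ the support of $dI$, and hence it is $\G'$-measurable. Let $\mathsf P$ be the conditional law of $A$ given $\G'$. Let $\mathsf P'$ be $\mathsf P$ reweighted by $\zeta$ and normalized. We show that $\mathsf P=\mathsf P'$ a.s., which means that $\zeta$ is $\G'$-measurable.

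Let $\Delta\subset(0,t)$. Given $\Out_\Delta$ and $E_\Delta$, the path $A$ on $\Delta$ is a Brownian bridge conditioned to stay above $w$. By \eqref{eq:out}, this remains true after reweighting by $\zeta$ and by any nonnegative bounded $\G'$-measurable variable. Moreover, $E_\Delta\in\G'$. So, almost surely, for every rational interval $\Delta\subset(0,t)\setminus\mathcal Z$, both $\mathsf P$ and $\mathsf P'$ are invariant under resampling the path on $\Delta$ from this conditioned bridge law.

Fix such a realization and finitely many times in $(0,t)\setminus\mathcal Z$. In each component of $(0,t)\setminus\mathcal Z$ that contains some of these times, choose a rational interval that contains them. Sample $A\sim\mathsf P$ and $A'\sim\mathsf P'$ independently. Let $\eps$ be the largest value of $|A-A'|$ at the endpoints of the chosen intervals. Then resample both paths on all these intervals.

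A Brownian bridge conditioned to stay above a barrier is stochastically increasing in its endpoints and in the barrier \cite[Lemmas 2.6 and 2.7]{CH}. Raising the endpoints and the barrier by $\eps$ simply shifts the bridge by $\eps$. So on the chosen intervals the resampled $A'$ is stochastically dominated by the resampled $A$ plus $\eps$. For every bounded, increasing, Lipschitz function $f$ of the values at the fixed times, we get
\[
\int f\,d\mathsf P'\le\int f\,d\mathsf P+C_f\,E[\eps\wedge1].
\]
The paths $A$ and $A'$ are continuous and agree on $\mathcal Z\cup\{0,t\}$. Hence $\eps\to0$ as the intervals exhaust their components, and $\int f\,d\mathsf P'\le\int f\,d\mathsf P$. By symmetry equality holds. These functions determine the finite-dimensional distributions, so $\mathsf P=\mathsf P'$.

\textbf{Part IV: Removing the terminal value.} By Part III, we can write $\zeta=z(I,S,M,Q(t))$ with $z$ bounded and measurable. Let $\Delta=[s_1,t]$. Given $\Out_\Delta$ and $E_\Delta$, the variables $I,S,M$, and $\zeta$ are fixed, by \eqref{eq:out}. The conditional law of $Q(t)$ is equivalent to Lebesgue measure on $(0,\infty)$. This is because a Brownian bridge whose endpoints lie above a continuous barrier stays above it with positive probability. Therefore
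\[
\zeta=\int_0^1z(I,S,M,x)\,dx\quad\text{a.s.\ on }E_\Delta .
\]
Since $Q(t)>0$ a.s., letting $s_1\uparrow t$ completes the proof.
\end{proof}

\subsection{The M/M/1 Queue}\label{app:MM}
\begin{prop}\label{prop:MM}
For the M/M/1 queue, the law of $D$ on $[0,t]$ is absolutely continuous with respect to Wiener measure, and {\rm (U)} holds with $\G=\F^D_t$.
\end{prop}
\begin{proof}
Let $\xi^n=g_n(Y_1,\dots,Y_m)$, $\xi$, and $\zeta$ be as before. Here $N=A$ and $M=S$. Also, $I$ is a multiple of the local time of $Q$ at zero, so $(Q,D)$ determines $(A,S)$. Hence $\zeta$ is a function of $(Q,D)$ on $[0,t]$.

Let $\tilde Y_k$ be i.i.d.\ standard exponential variables, and define $\tilde D^n$ from them. Along a further subsequence, $(\tilde D^n,g_n(\tilde Y_1,\dots,\tilde Y_m))\Rightarrow(\tilde D,\tilde\xi)$, where $\tilde D$ is a standard Brownian motion on $[0,t]$. Write $E[\tilde\xi\mid\tilde D]=z(\tilde D)$. We show that $\zeta=z(D)$.

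\textbf{Part I: A change of variables.} Fix $\delta\in(0,t)$ and let $j=\lfloor n\delta\rfloor$. The sum $\Sigma=U_1+\dots+U_j$ is independent of $\omega=(U_k/\Sigma)_{k\le j}$. The density $p_n$ of $A^n(\delta)=(j-\Sigma)/\sqrt n$ converges uniformly to a Gaussian density $p$. On the event $E_n=\{H_1=\dots=H_j=0\}$ we have
\begin{equation}\label{eq:forward}
Y_k=V_k,\qquad R_k=R_0+\sum_{i\le k}(Y_i-\Sigma\,\omega_i),\qquad k\le j .
\end{equation}

For $k>j$ put $C_k=\min(U_k,R_{k-1})$. We use the transformation behind Burke's theorem; see Draief, Mairesse, and O'Connell (2005) \cite{DMO}. The map $(R_{k-1},U_k,V_k)\mapsto(R_k,Y_k,C_k)$ is a piecewise linear involution of $(0,\infty)^3$. Its Jacobian has absolute value one, and $Y_k+C_k=U_k+V_k$. In particular,
\begin{equation}\label{eq:backward}
R_{k-1}=(R_k-Y_k)^++C_k,\qquad j<k\le m .
\end{equation}

Change variables from $\Sigma$ to $R_j$, and then apply this map for $k=j+1,\dots,m$. The new coordinates are $(Y_k)_{k\le m}$, $(C_k)_{j<k\le m}$, $\omega$, and $x=R_m/\sqrt n$. Their law, restricted to $E_n$, has the density $\mathbf 1_{E_n}\,p_n(A^n(\delta))$ with respect to a product measure. Under this product measure the $Y_k$ and $C_k$ are standard exponential, $\omega$ has its original law, and $x$ has Lebesgue measure.

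In the new coordinates, $R_j,\dots,R_m$ are given by \eqref{eq:backward}. Then $\Sigma$ and $R_1,\dots,R_{j-1}$ are given by \eqref{eq:forward}. The event $E_n$ becomes $\{\Sigma>0\text{ and }R_k\ge Y_k\text{ for all }k\le j\}$.

\textbf{Part II: Passing to the limit.} Let $f$ be a bounded continuous function of $(Q,D)$ that vanishes outside
\[
\Omega_\delta=\{\inf\nolimits_{[0,\delta]}Q>\delta,\ Q(t)<1/\delta\}.
\]
We may restrict $x$ to $(0,1/\delta)$, which makes the product measure finite. Under it, the centered and scaled partial sums of the $C_k$ converge to a Brownian motion, and those of the $j\omega_k$ converge to a Brownian bridge. Let $\mathbf C$ consist of these two limits and $x$. It is independent of $(\tilde D,\tilde\xi)$. By \eqref{eq:forward}, \eqref{eq:backward}, and the continuity of the reflection map, $Q^n$ converges jointly to a function $\tilde Q$ of $(\tilde D,\mathbf C)$.

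If $f(Q^n,D^n)\ne0$, then $R_k>\delta\sqrt n$ for all $k\le j$. The maximum of $j$ exponential variables is $o_P(\sqrt n)$. So the indicator of $E_n$ can be dropped, under both the original and the product measure. Writing $\tilde E$ for integration under the limiting product measure, we obtain
\begin{equation}\label{eq:MM}
E[\xi f(Q,D)]=\tilde E\big[\tilde\xi\,f(\tilde Q,\tilde D)\,p(\tilde Q(\delta)+\tilde D(\delta)-q)\big].
\end{equation}

The same identity with $\xi=\tilde\xi=1$ identifies the law of $(Q,D)$ on $\Omega_\delta$. In particular, the law of $D$ on this event is absolutely continuous with respect to Wiener measure. By independence, $\tilde\xi$ may be replaced by $z(\tilde D)$ in \eqref{eq:MM}. Using the law just identified, we get $E[\xi f(Q,D)]=E[z(D)f(Q,D)]$. Hence $\zeta=z(D)$ a.s.\ on $\Omega_\delta$. Since $q>0$, the events $\Omega_\delta$ increase to an event of probability one as $\delta\downarrow0$. Both claims follow.
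\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
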